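\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Torus groups]{Torus groups and null families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Chigogidze's theorem that a compact Abelian group is a torus if and only if it is an $AE(1)$-compactum, and if and only if its exponential map is $0$-soft. Either hypothesis lifts families converging to zero through the exponential map, and one such lift splits a free resolution of the character group.
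\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A torus is a topological group isomorphic to a finite or infinite power of the circle group $\T$. It is an old question how to recognize tori among compact Abelian groups by their topology. For metrizable groups the answer is classical.

\begin{thmA}[see {\cite[Chapter 8]{HM}}]
For a connected compact Abelian group $G$ the following conditions are equivalent:
\begin{itemize}
\item[(1)] $G$ is arcwise connected.
\item[(2)] The exponential map $\exp_G\colon L(G)\to G$ is onto.
\item[(3)] $\Ext(\widehat G,\Z)=0$.
\end{itemize}
A metrizable $G$ satisfies them if and only if it is a torus.
\end{thmA}

By Shelah's solution of the Whitehead problem \cite{Sh}, ZFC does not decide whether metrizability can be dropped. Chigogidze \cite[Theorem E]{Ch} proved that it can, once (1) is strengthened to the property $AE(1)$, or (2) to $0$-softness. His proof reduces the problem to the metrizable case by means of well-ordered inverse spectra. It relies on \v{S}\v{c}epin's Spectral Theorem, on Dranishnikov's $1$-invertible maps and on the spectral description of $0$-soft maps.

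Two other results are closely related. The first is the solution of the Whitehead problem in condensed mathematics, which we state in classical terms.

\begin{thmB}[Clausen--Scholze \cite{CS}; see \cite{BLS}, \cite{UW}]
An Abelian group $A$ is free if $\Ext(A,C(S,\Z))=0$ for every extremally disconnected compactum $S$.
\end{thmB}

\begin{thmC}[N\"obeling \cite{No}]
The group $C(S,\Z)$ is free for every zero-dimensional compactum $S$.
\end{thmC}

Clausen and Scholze use the structure of solid Abelian groups. Bergfalk, Lambie-Hanson and \v{S}aroch \cite{BLS} give a set-theoretic proof and an algebraic one, and Unger and Wei \cite{UW} give a further set-theoretic proof. The quickest way to Theorem B is to apply Theorem C and then split a free resolution of $A$. Since $0$-softness of $\exp_G$ implies the hypothesis of Theorem B for $\widehat G$, these results offer a second route to Chigogidze's theorem.

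The purpose of this note is to prove that theorem directly, with none of the above results. Call a family $(x_i)_{i\in I}$ in a topological Abelian group \emph{null} if every neighborhood of $0$ contains $x_i$ for all but finitely many $i$. The equivalence of (a), (b) and (c) below is Chigogidze's theorem. Condition (d) is what shortens the proof.

\begin{thmD}
For a compact Abelian group $G$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $G$ is a torus.
\item[(b)] $G$ is an $AE(1)$-compactum.
\item[(c)] The map $\exp_G\colon L(G)\to G$ is $0$-soft.
\item[(d)] For every null family $(g_i)_{i\in I}$ in $G$ there is a null family $(\ell_i)_{i\in I}$ in $L(G)$ with $\exp_G(\ell_i)=g_i$ for all $i$.
\end{itemize}
\end{thmD}

Splitting a free resolution is the textbook way to prove freeness. The idea of doing so with a compact space of parameters comes from the work on Theorem B, and the algebraic proof in \cite{BLS} is the closest predecessor of Lemma \ref{L:split}. The simplification here is to take as parameter space the one-point compactification of a discrete set. Theorem C is then replaced by the remark that a null family of integers has finite support, and (b) is needed only for the cylinder over this space. The proof uses no spectra or filtrations, and it treats metrizable and nonmetrizable groups alike.

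\section{Preliminaries}\label{S:prelim}

Spaces are Tychonov, maps are continuous, and a compactum is a compact Hausdorff space. The covering dimension $\dim$ is defined by finite cozero covers. We write $q\colon\R\to\T=\R/\Z$ for the quotient map, and $\Z^{(I)}\subseteq\R^{(I)}$ for the groups of finitely supported functions on a set $I$.

A compactum $X$ is an \emph{$AE(1)$-compactum} if, for every compactum $Z$ with $\dim Z\le1$, every map from a closed subset of $Z$ to $X$ extends over $Z$. A map $f\colon X\to Y$ is \emph{$0$-soft} if it has the following property (see \cite[Section 2.1]{Ch0}). Let $\dim Z\le0$, let $Z_0\subseteq Z$ be closed, and let $g\colon Z_0\to X$ and $h\colon Z\to Y$ be maps with $fg=h|Z_0$. Assume that $\varphi g$ extends over $Z$ for every map $\varphi\colon X\to\R$, as is automatic when $Z$ is normal. Then $g$ has an extension $k\colon Z\to X$ with $fk=h$. One sometimes admits only realcompact or only compact $Z$. This makes no difference to Theorem D, because we verify (c) for all $Z$ and apply it only to compact $Z$.

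Let $G$ be a compact Abelian group with character group $A=\widehat G$. Let $L(G)$ be the group of continuous homomorphisms $\gamma\colon\R\to G$ with the compact-open topology, and let $\exp_G(\gamma)=\gamma(1)$. Pontryagin duality \cite[Chapter 7]{HM} gives the identifications
\[
G=\Hom(A,\T),\qquad L(G)=\Hom(A,\R),\qquad \exp_G(\ell)=q\ell ,
\]
where both groups carry the topology of pointwise convergence. Thus a family in $G$ or $L(G)$ is null exactly when its values at each $a\in A$ form a null family. If $A=\Z^{(J)}$ is free, then $G=\T^J$ and $\exp_G$ is $q^J\colon\R^J\to\T^J$.

Apart from duality we use four textbook facts.
\begin{itemize}
\item[(i)] Subgroups of free Abelian groups are free \cite[Theorem 14.5]{Fu}.
\item[(ii)] A homomorphism from a subgroup of an Abelian group to a divisible Abelian group extends to the whole group \cite[Theorem 21.1]{Fu}.
\item[(iii)] A map $S\times[0,1]\to\T$ vanishing on $S\times\{0\}$ has a unique lift through $q$ vanishing on $S\times\{0\}$ \cite[Proposition 1.30]{Ha}.
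\item[(iv)] The circle is an $AE(1)$-compactum (Alexandroff; see \cite[Theorem 3.2.10]{En}).
\end{itemize}

For a set $I$, let $S_I=I\cup\{\infty\}$ be the zero-dimensional compactum in which the points of $I$ are isolated and the neighborhoods of $\infty$ are the cofinite sets containing it. A null family indexed by $I$ is the same thing as a map on $S_I$ sending $\infty$ to $0$.

Note that $\dim(S_I\times[0,1])\le1$. Indeed, given an open cover, choose a finite open cover $\{V_k\}$ of $[0,1]$ with no triple intersections and a neighborhood $W$ of $\infty$ such that each $W\times V_k$ lies in a member of the given cover. The complement of $W\times[0,1]$ consists of finitely many clopen arcs, on which the cover can be refined separately.

\section{Characterization of torus groups}\label{S:results}

Throughout this section $G$ is a compact Abelian group, $A=\widehat G$, and (a)--(d) are the conditions of Theorem D. The first lemma is the heart of the proof.

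\begin{lem}\label{L:split}
If $G$ satisfies {\rm(d)}, then $G$ is a torus.
\end{lem}

\begin{proof}
Take an epimorphism $\pi\colon F\to A$ with $F$ free. By (i) we may identify $\ker\pi$ with $\Z^{(I)}$ for some set $I$. By (ii) the inclusion $\Z^{(I)}\subseteq\R^{(I)}$ extends to a homomorphism $u=(u_i)_{i\in I}\colon F\to\R^{(I)}$.

Each $u_i$ takes integer values on $\ker\pi$, so $qu_i=g_i\pi$ for some $g_i\in\Hom(A,\T)=G$. For each $x\in F$ only finitely many $u_i(x)$ are nonzero, so the family $(g_i)$ is null. By (d) there is a null family $(\ell_i)$ in $\Hom(A,\R)$ with $q\ell_i=g_i$. Put
\[
r(x)=\bigl(u_i(x)-\ell_i(\pi x)\bigr)_{i\in I},\qquad x\in F .
\]
This is a null family of integers, and so it has finite support. Hence $r$ is a homomorphism $F\to\Z^{(I)}=\ker\pi$, and it is the identity on $\ker\pi$. Therefore $F=\ker\pi\oplus\ker r$. By (i) the group $A\cong\ker r$ is free, so $G$ is a torus.
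\end{proof}

\begin{pro}\label{P:ae1}
Conditions {\rm(a)}, {\rm(b)} and {\rm(d)} are equivalent.
\end{pro}

\begin{proof}
$(a)\Longrightarrow(b)$. Apply (iv) to each coordinate.

$(b)\Longrightarrow(d)$. Let $(g_i)_{i\in I}$ be a null family in $G$. On the closed subset
\[
B_I=\bigl(S_I\times\{0,1\}\bigr)\cup\bigl(\{\infty\}\times[0,1]\bigr)
\]
of $S_I\times[0,1]$, consider the map equal to $g_i$ at $(i,1)$ for $i\in I$, and to $0$ elsewhere. By (b) it extends to a map $H\colon S_I\times[0,1]\to G$. For $a\in A$, let $H_a\colon S_I\times[0,1]\to\R$ be the lift of $(s,t)\mapsto H(s,t)(a)$ given by (iii). Uniqueness of lifts shows that $H_{a+b}=H_a+H_b$ and that $H_a(\infty,t)=0$ for all $t$. Hence $\ell_i(a)=H_a(i,1)$ defines elements $\ell_i\in L(G)$ with $q\ell_i=g_i$. They form a null family because each $H_a$ is continuous at $(\infty,1)$.

$(d)\Longrightarrow(a)$. This is Lemma \ref{L:split}.
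\end{proof}

It remains to bring in condition (c).

\begin{lem}\label{L:circle}
Let $\dim Z\le0$ and $Z_0\subseteq Z$. If maps $u\colon Z\to\R$ and $h\colon Z\to\T$ satisfy $qu=h$ on $Z_0$, then there is a map $k\colon Z\to\R$ with $qk=h$ and $k|Z_0=u|Z_0$.
\end{lem}

\begin{proof}
The map $v=h-qu$ vanishes on $Z_0$. Since $\dim Z\le0$, some clopen set $U$ contains the zero-set $v^{-1}(0)$ and misses the zero-set $v^{-1}(q(1/2))$. Lift $v$ into $(-1/2,1/2)$ on $U$, and into $(0,1)$ on $Z\setminus U$. The resulting map $w\colon Z\to\R$ vanishes on $Z_0$, and we take $k=u+w$.
\end{proof}

\begin{pro}\label{P:exp}
Conditions {\rm(a)} and {\rm(c)} are equivalent.
\end{pro}

\begin{proof}
$(a)\Longrightarrow(c)$. Here $\exp_G=q^J$. Let $g\colon Z_0\to\R^J$ and $h\colon Z\to\T^J$ be as in the definition of $0$-softness. By assumption every coordinate of $g$ extends over $Z$, so Lemma \ref{L:circle} applies in each coordinate.

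$(c)\Longrightarrow(a)$. View a null family in $G$ as a map $h\colon S_I\to G$, and apply $0$-softness with $Z=S_I$, $Z_0=\{\infty\}$ and $g(\infty)=0$. This gives (d), and Lemma \ref{L:split} gives (a).
\end{proof}

Propositions \ref{P:ae1} and \ref{P:exp} together prove Theorem D.

\section{Free Abelian groups}\label{S:free}

We close with the dual form of the result, which is not needed above. Let $c_0(I,\R)$ and $c_0(I,\T)$ denote the groups of null families indexed by $I$. Reduction modulo $\Z$ gives an exact sequence
\[
0\longrightarrow\Z^{(I)}\longrightarrow c_0(I,\R)\longrightarrow c_0(I,\T)\longrightarrow0 .
\]

\begin{thm}\label{T:free}
Let $A$ be an Abelian group and $I$ an infinite set with $|A|\le|I|$. Then $A$ is free if and only if every homomorphism $A\to c_0(I,\T)$ lifts to a homomorphism $A\to c_0(I,\R)$.
\end{thm}

\begin{proof}
Free groups are projective, which gives necessity. Conversely, the lifting condition is (d) for $G=\widehat A$ and the index set $I$. Padding with zeros gives (d) for all smaller index sets. If $F$ is taken to be free on the set $A$, the proof of Lemma \ref{L:split} uses only an index set of cardinality at most $|F|\le|I|$.
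\end{proof}

Since $c_0(I,\R)$ is divisible, the lifting condition says that $\Ext(A,\Z^{(I)})=0$. So Theorem \ref{T:free} is a form of the classical homological criterion for freeness. It shows that, for groups of a given weight, one pair of test spaces is enough.

\begin{cor}\label{C:pair}
Let $I$ be infinite. A compact Abelian group $G$ of weight at most $|I|$ is a torus if and only if every map $B_I\to G$ extends over $S_I\times[0,1]$.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{P:ae1}. Conversely, the proof of $(b)\Longrightarrow(d)$ gives (d) for the index set $I$. Since $|\widehat G|$ equals the weight of $G$, Theorem \ref{T:free} applies.
\end{proof}

When $I$ is a single point, this extension property is arcwise connectedness, and the lifting condition is $\Ext(\widehat G,\Z)=0$. Theorem A thus concerns a single arc, whereas Theorem D concerns a family of arcs shrinking to a point.

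\end{document}
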